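\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\T}{\mathsf T}

\title{Cores and endomorphisms of antipodal distance-regular graphs\\ of odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the coset graph of the dual ternary Golay code is the only non-bipartite antipodal distance-regular graph of diameter five that is not a pseudocore. With a theorem of Ge, Knauer and Koolen, this implies that all antipodal distance-regular graphs of diameter at most five are core-complete. In every odd diameter $2d+1\ge5$, we prove that a non-bipartite antipodal distance-regular graph is a core unless its fibers have size $a_1+2$ and $a_i=a_1c_i$ for $i\le d$. For $d\ge3$, a graph with these exceptional parameters is still a pseudocore if it has no induced $K_{2,1,1}$.
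\end{abstract}

\section{Introduction}

A finite graph is a \emph{core} if all its endomorphisms are automorphisms. Every graph retracts onto a core, unique up to isomorphism, and the graph is \emph{core-complete} if this retract is the whole graph or a clique. A stronger property is to be a \emph{pseudocore}: each endomorphism is bijective or maps the graph onto a clique.

Core-completeness was proved for rank-three graphs by Cameron and Kazanidis~\cite{CK} and for distance-transitive graphs by Godsil and Royle~\cite{GR}. Roberson~\cite{Rob} replaced symmetry by a spectral argument, which shows that primitive strongly regular graphs are pseudocores. His method was carried over to distance-regular graphs by Geertsema, Godsil and Guo~\cite{GGG}. For antipodal graphs, Godsil et al.~\cite[Theorem~3.14]{GRRSV} showed that the non-bipartite double covers of diameter three are cores.

The closest earlier work is that of Ge, Knauer and Koolen~\cite{GKK}. They proved the pseudocore property for all non-bipartite antipodal distance-regular graphs of diameter three or four. They also found that it fails for the coset graph $G$ of the dual ternary Golay code, which has diameter five and retracts onto the $3\times3$ grid. They ask whether it holds again from diameter six on, and whether antipodal distance-regular graphs are always core-complete \cite[Section~5]{GKK}.

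Our main theorem settles diameter five, and it answers both questions in every larger odd diameter outside one restricted family of graphs. A \emph{diamond} is an induced $K_{2,1,1}$.

\begin{theorem}\label{thm:main}
Let $X$ be a non-bipartite antipodal distance-regular graph of odd diameter $D=2d+1\ge5$ with fibers of size $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a core unless $r=a_1+2\ge3$ and $a_i=a_1c_i$ for $1\le i\le d$.
\item If $D=5$, then $X$ is a pseudocore or $X\cong G$.
\item If $D\ge7$ and $X$ has no diamond, then $X$ is a pseudocore.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Every antipodal distance-regular graph of diameter at most five is core-complete. Among the non-bipartite ones of diameter three, four or five, only $G$ is not a pseudocore.
\end{corollary}

The starting point is a criterion that holds in every diameter: if a distance-regular graph is not a core, then the absolute values of its smallest-eigenvalue cosines form a log-convex sequence, see Theorem~\ref{thm:convex}. This gives (i), and shows that a non-bijective endomorphism maps each fiber onto a clique. If there is no diamond, then the fibers complete $X$ to a near polygon, and we use the structure theory of Brouwer and Wilbrink~\cite{BW}. In diameter five, eigenvalue inequalities handle the graphs that may contain diamonds.

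We do not answer the two questions in full. Even diameters $D\ge6$ remain open. In odd diameter $D\ge7$, a counterexample would need the parameters in (i) and a diamond; we know no graph of such a diameter with these parameters.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a distance-regular graph with vertex set $V$, diameter $D\ge2$, valency $k$ and intersection numbers $a_i,b_i,c_i$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\dist$ always denotes distance in $X$. The distance-$i$ matrix is a polynomial $A_i=p_i(A)$ in the adjacency matrix $A$. Standard facts quoted without reference can be found in \cite[Chapters~1 and~4]{BCN}.

Let $\tau$ be the smallest eigenvalue of $X$. Choose unit vectors $\uu_x$, $x\in V$, whose Gram matrix $E$ is a multiple of the projection onto the $\tau$-eigenspace. Then $\sum_{y\sim x}\uu_y=\tau\uu_x$ and $E(x,y)=w_{\dist(x,y)}$, where the \emph{cosines} $w_i$ satisfy $w_0=1$, $w_1=\tau/k$ and
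\begin{equation}\label{eq:rec}
 c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\tau w_i .
\end{equation}
We have $(-1)^iw_i>0$ for all $i$, and $|w_1|<1$ unless $X$ is bipartite. For an endomorphism $\phi$, put $M^\phi(x,y):=w_{\dist(\phi(x),\phi(y))}$.

\begin{lemma}[{\cite{Rob}, \cite[Lemmas~3.1 and~3.3]{GGG}}]\label{lem:pullback}
For every endomorphism $\phi$ we have $M^\phi(A-\tau I)=0$.
\end{lemma}

In particular, $\ker E\subseteq\ker M^\phi$. So every linear relation among the vectors $\uu_x$ also holds among the vectors $\uu_{\phi(x)}$.

\begin{lemma}[Ne\v{s}et\v{r}il~\cite{Nes}]\label{lem:local}
A non-bijective endomorphism of a finite connected graph identifies two neighbors of some vertex.
\end{lemma}

\begin{lemma}[{\cite[Theorem~5.4.1]{BCN}}]\label{lem:c3}
If $D\ge4$ and $c_2\ge2$, then $c_3\ge\frac32c_2$.
\end{lemma}

Suppose that $X$ is antipodal of diameter $D=2d+1\ge5$, with fibers of size $r$, and let $F_x$ be the fiber of $x$. If some edge joins two fibers, then the edges between them form a perfect matching, and we call the fibers \emph{adjacent}. Every fiber has a vertex within distance $d$ of a given vertex $y$. If $\dist(x,y)=i\le d$, then all other vertices of $F_x$ are at distance $D-i$ from $y$. Moreover, $b_i=c_{D-i}$ for $i\ne d$, and $b_d=(r-1)c_{d+1}$.

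A vector is \emph{old} if it is constant on fibers, and \emph{new} if it sums to zero on each fiber. The old and the new vectors form the two eigenspaces of $A_D=p_D(A)$. Hence each eigenspace of $X$ is entirely old or entirely new, and we use the same words for eigenvalues.

A \emph{near $2e$-gon} is a graph of diameter $e$ whose edges are partitioned into cliques, called \emph{lines}, so that each line has a unique vertex nearest to any given vertex. It is \emph{dense} if all lines have at least three vertices and any two vertices at distance two have at least two common neighbors. It is \emph{regular} if it is distance-regular. A \emph{subpolygon} is a set of vertices that contains all geodesics between its members and all lines that it meets twice.

\begin{lemma}[{\cite{BW}, see also \cite[Chapter~2]{DB}}]\label{lem:BW}
In a dense near $2e$-gon, all vertices lie on the same number of lines, and the vertices at distance $e$ from a given vertex induce a connected graph. Two vertices $x,z$ at distance $i$ lie in a unique subpolygon $H(x,z)$ of diameter $i$. It is a dense near $2i$-gon, and it is the smallest subpolygon containing $x$ and $z$.
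\end{lemma}

\begin{lemma}[{\cite[Theorem~9.11]{DKT}}]\label{lem:hamming}
A regular dense near $2e$-gon with $e\ge4$, $c_2=2$ and $c_3=3$ is a Hamming graph. In particular, $c_i=i$ for $1\le i\le e$.
\end{lemma}

Finally, the graph $G$ is determined by its intersection array $\{22,20,18,2,1;1,2,9,20,22\}$, see \cite[Section~3.4]{BBH}.

\section{A log-convexity criterion}\label{sec:convex}

The proof of our criterion turns an endomorphism into an eigenvector of a local graph that attains Terwilliger's bound \cite[Theorem~4.4.3]{BCN}. The Terwilliger-algebra modules generated by such vectors were studied by Go and Terwilliger~\cite{GT}, and inequalities of a similar kind for graphs with Delsarte cliques appear in~\cite{BHK}. We need only a direct count.

\begin{theorem}\label{thm:convex}
If $X$ is not a core, then
$|w_1/w_0|\le|w_2/w_1|\le\dots\le|w_D/w_{D-1}|$.
\end{theorem}

\begin{proof}
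By Lemma~\ref{lem:local}, some endomorphism $\phi$ is not injective on some $\Gamma_1(x)$. Let $v=\phi(x)$ and
\[
 \delta(y):=|\Gamma_1(x)\cap\phi^{-1}(y)|-1\qquad(y\in\Gamma_1(v)).
\]
Then $\delta\ne0$ and $\sum_y\delta(y)=0$. By Lemma~\ref{lem:pullback}, also $\sum_y\delta(y)\uu_y=\tau\uu_v-\tau\uu_v=0$.

For $z\in\Gamma_i(v)$ with $1\le i<D$, let $\delta^-(z)$, $\delta^0(z)$ and $\delta^+(z)$ be the sums of $\delta$ over the neighbors of $v$ at distance $i-1$, $i$ and $i+1$ from $z$, respectively. These three numbers add up to zero. Taking the inner product of $\sum_y\delta(y)\uu_y$ with $\uu_z$, we obtain
\begin{equation}\label{eq:delta}
 \delta^+(z)=-\rho_i\,\delta^-(z),\qquad \delta^0(z)=(\rho_i-1)\,\delta^-(z),\qquad
 \text{where }\rho_i:=\frac{|w_{i-1}|+|w_i|}{|w_i|+|w_{i+1}|}.
\end{equation}
On $\Gamma_1(v)$ we have $\delta^-=\delta$. For $z\in\Gamma_i(v)$ and $1\le i\le D-2$, the sum of $\delta^+$ over $\Gamma_1(z)\cap\Gamma_{i+1}(v)$ equals $b_{i+1}\delta^+(z)$. By \eqref{eq:delta} and induction, $\delta^-$ does not vanish identically on $\Gamma_i(v)$ for any $1\le i<D$.

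Fix $z\in\Gamma_i(v)$, and sum $\delta(y)$ over all pairs $(y,z')$ with $y\sim v$, $z'\sim z$ and $\dist(y,z')=i-1$. Grouping by $y$ gives $a_{i-1}\delta^-(z)+c_i\delta^0(z)$. Now group by $z'$. A vertex $z'\in\Gamma_i(v)$ contributes $\delta^-(z')$, and a vertex of $\Gamma_{i+1}(v)$ contributes nothing. For $i=1$ the vertex $v$ contributes nothing either. For $i\ge2$, the vertices $z'\in\Gamma_1(z)\cap\Gamma_{i-1}(v)$ contribute
\[
 \sum_{z'}\delta^0(z')=(\rho_{i-1}-1)\sum_{z'}\delta^-(z')=(\rho_{i-1}-1)\,c_{i-1}\,\delta^-(z).
\]
Hence $\delta^-$ is an eigenvector of the graph induced on $\Gamma_i(v)$, with eigenvalue
\[
 \lambda_i=a_{i-1}+c_i(\rho_i-1)-c_{i-1}(\rho_{i-1}-1),
\]
where the last term is omitted for $i=1$. This graph is $a_i$-regular, so $\lambda_i\le a_i$.

Put $g_0:=k$ and $g_i:=b_i+c_i\rho_i$ for $1\le i<D$. Then $g_{i-1}-g_i=a_i-\lambda_i\ge0$. On the other hand, \eqref{eq:rec} gives $g_i=(k-\tau)/(1+|w_{i+1}/w_i|)$ for $0\le i<D$. The theorem follows.
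\end{proof}

\begin{remark}\label{rem:integer}
By \eqref{eq:rec} we have $\lambda_1=-1-b_1/(\tau+1)$, and its eigenvector $\delta$ is integral. So if $X$ is not a core, then $\tau$ is an integer and $\tau+1$ divides $b_1$. If moreover $a_1=0$, then $\lambda_1=0$ and $\tau=-k$. This recovers the theorem of Godsil and Royle~\cite{GR} that triangle-free non-bipartite distance-regular graphs are cores.
\end{remark}

\section{Antipodal graphs of odd diameter}\label{sec:odd}

In Sections~\ref{sec:odd}--\ref{sec:five}, the graph $X$ is as in Theorem~\ref{thm:main}, and $\phi$ is a non-bijective endomorphism of $X$. We put $s:=r-1$ and $c:=c_2$.

\begin{proposition}\label{prop:odd}
We have $s\ge2$, $w_i=(-1/s)^i$ for $0\le i\le d+1$, and $a_i=(s-1)c_i$ for $1\le i\le d$. Moreover, $\phi$ maps each fiber bijectively onto a clique.
\end{proposition}

\begin{proof}
Since $w_D<0$, the eigenvalue $\tau$ is new. So $\sum_{x\in F}\uu_x=0$ for each fiber $F$, and
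\begin{equation}\label{eq:mirror}
 w_{D-i}=-w_i/s\qquad(0\le i\le d).
\end{equation}
In particular $|w_{d+1}/w_d|=1/s$, and Theorem~\ref{thm:convex} gives $|w_i/w_{i-1}|\le1/s$ for $1\le i\le d+1$. With \eqref{eq:mirror}, this yields $|w_1|\le1/s$ and $|w_i|\le|w_1|/s<1/s$ for $2\le i<D$. Thus all cosines are at least $w_D=-1/s$, and the only other cosine that can equal $-1/s$ is $w_1$.

By Lemma~\ref{lem:pullback}, the $s$ numbers $M^\phi(x,x')$ with $x'\in F_x\setminus\{x\}$ add up to $-1$. So each of them equals $-1/s$. Hence two vertices of a fiber have images at distance $D$ or $1$, and the latter requires $w_1=-1/s$.

Suppose that $x$ has a \emph{partner}, that is, a vertex $x'\in F_x$ with $\dist(\phi(x),\phi(x'))=D$. Let $y\sim x$, and let $y'$ be the neighbor of $x'$ in $F_y$. Then $\dist(\phi(y),\phi(y'))\ge D-2>1$, so $y'$ is a partner of $y$. By connectivity, every vertex $y$ has a partner $y'$. If $\dist(y,z)=2$, then $\dist(z,y')=D-2$, and so $\phi(y)\ne\phi(z)$. This contradicts Lemma~\ref{lem:local}.

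Therefore every fiber is mapped bijectively onto a clique, and $w_1=-1/s$. Since $|w_1|<1$, we have $s\ge2$. By Theorem~\ref{thm:convex}, all ratios $|w_i/w_{i-1}|$ with $1\le i\le d+1$ equal $1/s$. For $1\le i\le d$, the recurrence \eqref{eq:rec} now reads $s^2c_i-sa_i+b_i=k$, which gives $a_i=(s-1)c_i$.
\end{proof}

Put $n:=k/s=-\tau$. Then
\begin{equation}\label{eq:array}
 b_i=s(n-c_i)\quad(0\le i\le d),\qquad c_{d+1}=n-c_d,\qquad a_{d+1}=(s-1)n .
\end{equation}
We call a clique of size $s+1$ in $X$ a \emph{line}. The vectors $\uu_x$ of a line add up to zero, because $w_1=-1/s$. Since $a_1=s-1$, a vertex outside a line has at most one neighbor on it.

\begin{lemma}\label{lem:parallel}
The images of two adjacent fibers are equal or disjoint lines. If $\phi(V)$ is not a clique, then $c\ge2$, and each vertex of $\phi(V)$ is nonadjacent to some other vertex of $\phi(V)$.
\end{lemma}

\begin{proof}
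Suppose that the images $\ell\ne\ell'$ share a vertex $p$, which is then their only common vertex. Of the $s+1\ge3$ edges between the two fibers, at most two have an end mapped to $p$. The image of a third edge gives a vertex of $\ell'\setminus\{p\}$ with two neighbors on $\ell$, which is impossible.

If $\phi(V)$ is not a clique, then some adjacent fibers have disjoint images. These two lines are joined by a perfect matching, so $X$ has an induced quadrangle and $c\ge2$. Any vertex lies outside one of the two lines and has at most one neighbor on that line.
\end{proof}

Let $X^+$ be obtained from $X$ by making each fiber a clique. An edge in a fiber followed by an edge of $X$ can be replaced by two such edges in the opposite order. So a geodesic of $X^+$ uses at most one added edge, and the distance in $X^+$ is
\[
 \dist^+(x,y)=\min\{\dist(x,y),\,D+1-\dist(x,y)\}\le d+1 .
\]
By Proposition~\ref{prop:odd} and \eqref{eq:mirror}, the map $\phi$ is a homomorphism $X^+\to X$, and
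\begin{equation}\label{eq:plus}
 \dist(\phi(x),\phi(y))\le\dist^+(x,y),\qquad E(x,y)=(-1/s)^{\dist^+(x,y)} .
\end{equation}
We say that a pair $x,y$ is \emph{preserved} if $\dist(\phi(x),\phi(y))=\dist(x,y)$. The next lemma is a version of Roberson's sign argument \cite[Theorem~3.4]{Rob}, which is also used in \cite{GGG,GKK}.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $2\le e\le d$, and let $H$ be an isometric subgraph of $X$ that is a regular dense near $2e$-gon with lines of size $s+1$. If one pair at distance $e$ in $H$ is preserved, then all pairs in $H$ are preserved.
\item If $\Gamma_{d+1}(x)$ induces a connected subgraph of $X^+$ for every $x$, then any two vertices of $\phi(V)$ are at distance at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), put $H=X^+$ and $e=d+1$, and suppose that two images are at distance $e$. By \eqref{eq:plus}, they come from a preserved pair at distance $e$. So in both cases we have a preserved pair $x,z$ at distance $e$ in $H$.

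The vectors $\uu_y$ of the neighbors $y$ of $z$ in $H$ add up to a multiple of $\uu_z$. By Lemma~\ref{lem:pullback}, the sum of $M^\phi(x,y)-E(x,y)$ over these $y$ is zero. Each such $y$ is at distance $e-1$ or $e$ from $x$ in $H$, and $\dist(\phi(x),\phi(y))\ge e-1$. So a term equals $w_{e-1}-w_e\ne0$ if the distance drops from $e$ to $e-1$, and it is zero otherwise. Hence no distance drops. The vertices at distance $e$ from $x$ induce a connected subgraph of $H$, by Lemma~\ref{lem:BW} or by hypothesis. Thus all of them form preserved pairs with $x$. We call a vertex $x$ with this property \emph{good}. By symmetry, $z$ is good too.

Let $H_0=H$ in (a) and $H_0=X$ in (b). This is a distance-regular graph with $a_e>0$, so the two ends $x,x'$ of any of its edges are at distance $e$ from a common vertex $z$. If $x$ is good, then so is $z$, and then so is $x'$. Hence all vertices are good. Each shorter geodesic of $H_0$ extends to one of length $e$, so all pairs of $H_0$ at distance at most $e$ are preserved. This proves (a), and in (b) it contradicts Lemma~\ref{lem:local}.
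\end{proof}

We also record the eigenvalues in the case $D=5$. The antipodal quotient is then strongly regular with valency $sn$, $\lambda=s-1$ and $\mu=c$. So the old eigenvalues other than $k$ are the roots of
\begin{equation}\label{eq:old}
 (\theta+c)(\theta-s+1)=s(n-c).
\end{equation}
The cosines $\sigma_i$ of a new eigenvalue satisfy $\sigma_3=-\sigma_2/s$. By their recurrence, it is an eigenvalue of
\[
 \begin{pmatrix}0&sn&0\\ 1&s-1&s(n-1)\\ 0&c&sc-n\end{pmatrix}.
\]
Factoring the characteristic polynomial shows that the new eigenvalues other than $-n$ satisfy
\begin{equation}\label{eq:new}
 (\theta-sc)(\theta-s+1)=s(n-c).
\end{equation}

\section{Graphs without diamonds}\label{sec:diamond}

\begin{theorem}\label{thm:diamond}
If $X$ has no diamond and $\phi(V)$ is not a clique, then $X\cong G$.
\end{theorem}

\begin{proof}
Each edge of $X$ lies in a unique line, and $c\ge2$ by Lemma~\ref{lem:parallel}. The vectors of a line or a fiber add up to zero. By \eqref{eq:plus}, exactly one of its vertices is therefore nearest in $X^+$ to a given vertex. So the lines and the fibers make $X^+$ a dense near $2(d+1)$-gon. By Lemmas~\ref{lem:BW} and~\ref{lem:rigid}(b), all distances in $\phi(V)$ are at most $d$.

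Let $\dist(x,z)=i\le d$. If the subpolygon $H(x,z)$ of $X^+$ contained a fiber, then by convexity it would be a union of fibers. This is impossible, since the other vertices of $F_z$ are at distance $i+1$ from $x$ in $X^+$. So $H(x,z)$ is an isometric subgraph of $X$. It is a regular near $2i$-gon with intersection numbers $c_1,\dots,c_i$ and with $c_i$ lines through each vertex. From now on, subpolygons are of this form, and those of diameter two and three are called \emph{quads} and \emph{hexes}. We use two facts.
\begin{enumerate}[label=(\Alph*)]
\item A neighbor $y$ of $x$ lies in $H(x,z)$ if and only if $\dist(y,z)\le i$. Indeed, this inequality implies that the line $xy$ has a vertex at distance $i-1$ from $z$.
\item If the pair $x,z$ is preserved, then $\phi$ maps $H(x,z)$ isomorphically onto $H(\phi(x),\phi(z))$. Indeed, $\phi$ is an isometry on $H(x,z)$ by Lemma~\ref{lem:rigid}(a). The vertices that it sends into $H(\phi(x),\phi(z))$ thus form a convex set that is closed under lines and contains $x$ and $z$, so they are all of $H(x,z)$. The two subpolygons have the same order.
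\end{enumerate}

\smallskip\noindent\emph{Step 1: the image is a subpolygon.}
Let $Z$ be $X$ or a hex, and assume that $\phi(Z)$ is not a clique. Let $e\le d$ be the largest distance of a preserved pair in $Z$. If $e=1$, then the neighbors in $Z$ of each $x\in Z$ are mapped into a single line. Adjacent vertices give the same line, so $\phi(Z)$ is a clique. Hence $e\ge2$. By (B), some subpolygon of $Z$ is mapped isomorphically onto a subpolygon $Y$ of diameter $e$.

Let $H\subseteq Z$ be any subpolygon that is mapped isomorphically onto $Y$, and let $y\in Z\setminus H$ be adjacent to $x\in H$. Choose $z\in H$ at distance $e$ from $x$. Then $\dist(y,z)=e+1$ by (A). The maximality of $e$ gives $\dist(\phi(y),\phi(z))\le e$, so $\phi(y)\in Y$ by (A). Next choose $z'\in H$ such that $\phi(z')$ is at distance $e-1$ from $\phi(x)$ and at distance $e$ from $\phi(y)$. Then $y,z'$ is a preserved pair at distance $e$, and $H(y,z')$ is mapped isomorphically onto $Y$. By connectivity, every vertex of $Z$ lies in such a subpolygon. In particular, $\phi(Z)=Y$.

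\smallskip\noindent\emph{Step 2: multiplicities.}
For $x\in Z$ and a line $L$ of $Y$ through $\phi(x)$, let $\mu_x(L)$ be the number of lines of $Z$ through $x$ that are mapped onto $L$. By Step~1, $\mu_x(L)\ge1$.

Let $x\sim y$ in $Z$, let $L_0$ be the line through $\phi(x)$ and $\phi(y)$, and let $Q$ be a quad of $Y$ containing $L_0$. Let $L\ne L_0$ be a line of $Q$ through $\phi(x)$. By (B), each line through $x$ that is mapped onto $L$ lies together with $y$ in a unique quad, and this quad is mapped isomorphically onto $Q$. Conversely, such a quad contains exactly one such line. So $\mu_x(L)$ is the number of quads of $Z$ through $x$ and $y$ that are mapped isomorphically onto $Q$. This number does not depend on $L$, and it is symmetric in $x$ and $y$.

If $c\ge3$, then any two lines of $Y$ through $\phi(x)$ lie in a quad that has a third line $L_0$ through $\phi(x)$. So $\mu_x$ is constant in this case.

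If $c=e=2$, then $Y$ is the $(s+1)\times(s+1)$ grid. Let $j\ge1$ and $j'\ge1$ be the values of $\mu_x$ on the row and on the column through $\phi(x)$. Along each edge of $Z$ one of them is unchanged, and so is their sum. Hence they do not depend on $x$. Consider nonzero functions on $Y$ with sum zero. Those that are constant on rows, and those that are constant on columns, pull back to eigenvectors of $Z$ with the respective eigenvalues
\begin{equation}\label{eq:grid}
 sj-j'\qquad\text{and}\qquad sj'-j .
\end{equation}

\smallskip\noindent\emph{Step 3: if $c=2$, $d\ge3$ and $c_3>3$, then $\mu_x$ is also constant for $Z=X$.}
Let $L_1\ne L_2$ be lines of $Y$ through $\phi(x)$. Choose two lines through $x$ that are mapped onto them, and let $R$ be the quad containing these two lines. By (A) and Lemma~\ref{lem:BW}, every other line through $x$ lies together with $R$ in exactly one hex. It suffices to show that in each hex $Z'\supseteq R$, equally many lines through $x$ are mapped onto $L_1$ and onto $L_2$.

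This is clear if $\phi$ is injective on $Z'$. Otherwise Steps~1 and~2 apply to $Z'$ with $e=2$. The image is then the grid $\phi(R)$, and $j+j'=c_3$. The graph $Z'$ has four distinct eigenvalues, two of which are $sc_3$ and $-c_3$. Their sum is the trace $(s-1)(1+2+c_3)$ of its intersection matrix. If $j\ne j'$, then the other two are given by \eqref{eq:grid}. This yields $2(s-1)c_3=(s-1)(3+c_3)$, that is, $c_3=3$. Hence $j=j'$.

\smallskip\noindent\emph{Step 4: for $Z=X$, the functions $\mu_x$ are not all constant.}
Otherwise they all have the value $\mu=n/c_e$. Let $B$ be the adjacency matrix of $Y$, and let $P$ be the $V\times Y$ matrix with $P(x,p)=1$ if $\phi(x)=p$ and $P(x,p)=0$ otherwise. Then $AP=\mu PB$, and hence
\[
 A_DP=P\,p_D(\mu B).
\]
The $(x,p)$ entry on the left counts the vertices of $F_x\setminus\{x\}$ that are mapped to $p$. Since $Y$ is distance-regular, the entry on the right depends only on $\dist(\phi(x),p)$. So the $s$ vertices of $F_x\setminus\{x\}$ are mapped onto all $sc_e$ neighbors of $\phi(x)$ in $Y$. This contradicts $c_e\ge2$.

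\smallskip\noindent\emph{Step 5: $d=2$ and $c=2$.}
By Steps~2--4 and Lemma~\ref{lem:c3}, we have $c=2$, and $d=2$ or $c_3=3$. Suppose that $d\ge3$. Then $c_i=i$ for $i\le d$; for $d\ge4$ this is Lemma~\ref{lem:hamming} applied to a subpolygon of diameter $d$.

Let $\dist^+(x,z)=i\le d$. The number of neighbors of $z$ in $X^+$ that are nearer to $x$ is $c_i$ if $\dist(x,z)=i$, and $1+b_{D+1-i}=1+c_{i-1}$ otherwise. Both numbers equal $i$. For $i=d+1$ the corresponding number is $n+1$. So $X^+$ is a regular dense near polygon of diameter $d+1\ge4$, and Lemma~\ref{lem:hamming} gives $n+1=d+1$. But then $c_{d+1}=0$ by \eqref{eq:array}, a contradiction.

\smallskip\noindent\emph{Step 6: the parameters.}
Now $Y$ is a grid and $j+j'=n$. By Lemma~\ref{lem:parallel}, we may assume that all fibers are mapped onto rows. Then $\theta'=sj-j'$ is an old eigenvalue other than $k$, and $\theta''=sj'-j$ is a new eigenvalue other than $-n$. By \eqref{eq:old} and \eqref{eq:new}, both $\theta'$ and $\theta''-s-1$ satisfy $(\theta+2)(\theta-s+1)=s(n-2)$.

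If these two numbers are distinct, then their sum $(s-1)n-s-1$ equals $s-3$. This gives $n=2$ and $c_3=0$, which is impossible. So they are equal, which means that $j'=j+1$. Substituting $n=2j+1$ and $\theta'=(s-1)j-1$ gives $(s-1)^2(j-1)=2s$. The only solution with $s\ge2$ is $s=2$, $j=5$. Thus $n=11$, and $X$ has the intersection array of $G$.
\end{proof}

\section{Diameter five}\label{sec:five}

If $s=2$, then $a_1=1$ and $X$ has no diamond. For larger $s$ we need not have subpolygons, and we use eigenvalues instead.

\begin{theorem}\label{thm:five}
If $D=5$ and $s\ge3$, then $\phi(V)$ is a clique.
\end{theorem}

\begin{proof}
Suppose not. Then $c\ge2$ by Lemma~\ref{lem:parallel}, and $c_3=n-c\ge\frac32c$ by Lemma~\ref{lem:c3}. Define $\alpha,\beta>0$ by
\begin{equation}\label{eq:ab}
 \alpha(\alpha+s+c-1)=\beta(\beta+sc-s+1)=s(n-c)=sc_3 .
\end{equation}
The roots of \eqref{eq:old} are $\theta_2:=s-1+\alpha$ and $-m$, where $m:=c+\alpha$. The larger root of \eqref{eq:new} is $\theta_1:=sc+\beta$. Since $(s-1)(c-2)\ge0$, we have $\beta\le\alpha<n-c$. The quotient is not a conference graph, as $k>2c$, so $\alpha$ is an integer.

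\smallskip\noindent\emph{Step 1: $c\le s^2+1$.}
This is Higman's inequality for generalized quadrangles, and the Gram matrix argument used for near polygons (cf.~\cite{DBV}) also works in the presence of diamonds. Let $\dist(x,z)=2$. The vectors of two distinct common neighbors $y$ of $x$ and $z$ have inner product at most $1/s^2$. So
\[
 0\le\Bigl\|\sum_y\uu_y+\frac{cs}{s^2+1}(\uu_x+\uu_z)\Bigr\|^2\le\frac{c(s^2+c-1)}{s^2}-\frac{2c^2}{s^2+1},
\]
which simplifies to $c\le s^2+1$.

\smallskip\noindent\emph{Step 2: all distances in $\phi(V)$ are at most two.}
All eigenvalues of $X$ other than $k$ are less than $n+(s-1)c\le\frac12(s+1)n\le(s-1)n=a_3$. By interlacing, the $a_3$-regular graph induced on $\Gamma_3(x)$ is connected. Now apply Lemma~\ref{lem:rigid}(b).

\smallskip\noindent\emph{Step 3: two lower bounds on eigenvalues.}
Choose a vertex $p$ for which $N_0:=|\phi^{-1}(p)|$ is largest, and let $N_i:=|\phi^{-1}(\Gamma_i(p))|$. The vector $h$ with $h(x)=w_{\dist(p,\phi(x))}$ is a column of $M^\phi$, and hence a $\tau$-eigenvector. So $N_0-N_1/s+N_2/s^2=0$. Define $t$ by $N_2=s^2tN_0$; by Lemma~\ref{lem:parallel}, $t>0$. Then
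\[
 N_1=s(t+1)N_0,\qquad |V|=(s+1)(st+1)N_0,\qquad \|h\|^2=\frac{(s+1)(s+t)}{s^2}N_0 .
\]
Let $U$ be the union of the fibers that meet $\phi^{-1}(p)$. Each of them meets it exactly once, so $|U|=(s+1)N_0=|V|/(st+1)$. Let $sj$ be the average valency of the graph induced on $U$, and put $\mu:=(n-j)/t\ge0$. We claim that
\begin{equation}\label{eq:two}
 sj-\mu\le\theta_2\qquad\text{and}\qquad s\mu-j\le\theta_1 .
\end{equation}

The characteristic vector $\one_U$ is old. Separating its constant part gives $sj\le\theta_2+(k-\theta_2)/(st+1)$, which is the first inequality.

For the second, consider the new vector $g:=(s+1)\one_{\phi^{-1}(p)}-\one_U$. The set $\phi^{-1}(p)$ spans no edge, and valencies in $U$ are constant on fibers. Therefore
\[
 \|g\|^2=s(s+1)N_0,\qquad g^\T Ag=-j\|g\|^2,\qquad g^\T h=(s+1)N_0 .
\]
The projection of $g$ onto the $\tau$-eigenspace has squared norm at least $(g^\T h)^2/\|h\|^2=\frac{s}{s+t}\|g\|^2$. Since $\tau=-n$ and all new eigenvalues are at most $\theta_1$, we obtain
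\[
 (n-j)\|g\|^2=g^\T(A+nI)g\le(\theta_1+n)\frac{t}{s+t}\|g\|^2 .
\]
This is the second inequality in \eqref{eq:two}.

\smallskip\noindent\emph{Step 4: an upper bound on $t$.}
We apply Delsarte's inequality to the image, counted with multiplicities. Let $K_i$ be the number of ordered pairs $(x,x')$ with $\dist(\phi(x),\phi(x'))=i$, and define $t^*$ by $K_2=s^2t^*K_0$. The entries of $M^\phi$ add up to zero, so $K_1=s(t^*+1)K_0$ and $|V|^2=(s+1)(st^*+1)K_0$. By the choice of $p$ we have $K_0\le N_0|V|$, and so $t\le t^*$.

The cosines of the old eigenvalue $-m$ at distances one and two are
\[
 \omega_1=-\frac{m}{sn},\qquad \omega_2=\frac{c(m-1)}{s^2n(n-1)} .
\]
As they are inner products of unit vectors, $K_0+K_1\omega_1+K_2\omega_2\ge0$. This is equivalent to
\[
 t^*\bigl(m(n-1)-c(m-1)\bigr)\le(n-m)(n-1).
\]
By \eqref{eq:ab} we have $m(n-1)-c(m-1)=(n-m)(m+s)$, and $n>m$. Hence
\begin{equation}\label{eq:t}
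 t(m+s)\le n-1 .
\end{equation}

\smallskip\noindent\emph{Step 5: the contradiction.}
From \eqref{eq:two} we get
\[
 \mu\le\mu_0:=\frac{s\theta_1+\theta_2}{s^2-1},\qquad j\le j_0:=\frac{\theta_1+s\theta_2}{s^2-1}.
\]
Since $n-j=t\mu$, inequality \eqref{eq:t} gives $(n-j_0)(m+s)\le\mu_0(n-1)$, that is,
\[
 (m+s-\mu_0)(n-1)\le(j_0-1)(m+s).
\]
Put $\eta:=\alpha+s$. Then $m+s=\eta+c$ and $s(n-1)=\eta(\alpha+c-1)$. Multiplying by $s(s^2-1)$ yields
\begin{equation}\label{eq:exact}
 \bigl((s^2-2)\alpha-s\beta+s^3-2s+1-c\bigr)\,\eta\,(\alpha+c-1)\le s\bigl(s(\alpha+c-1)+\beta+1\bigr)(\eta+c).
\end{equation}
Using $\beta\le\alpha$ on the left and $\beta+1\le\alpha+c-1$ on the right, we find
\begin{equation}\label{eq:simple}
 \bigl((s-2)(s+1)\eta+s^2+1-c\bigr)\,\eta\le s(s+1)(\eta+c).
\end{equation}

Suppose that $s\ge4$. By Step~1, \eqref{eq:simple} implies $(s-2)\eta^2\le s(\eta+c)$. If $\alpha\ge s$, then $\eta\ge2s$ and
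\[
 sc\ge\eta\bigl((s-2)\eta-s\bigr)\ge2s^2(2s-5)>s(s^2+1),
\]
contrary to Step~1. So $\alpha<s$. By \eqref{eq:ab}, we have $\alpha(\eta+c-1)\ge\frac32sc>\frac32\alpha c$, so $c<2\eta$ and $(s-2)\eta<3s$. As $\eta\ge s+1$, this forces $s=4$ and $\alpha=1$. But then \eqref{eq:ab} gives $c+4=4c_3\ge6c$, which is false.

Hence $s=3$ and $c\le10$. Now \eqref{eq:simple} reads $4\eta^2-2\eta\le c(\eta+12)$. It follows that $\alpha\le4$, and that $c\ge4,6,8,10$ for $\alpha=1,2,3,4$, respectively. By \eqref{eq:ab}, we have $\alpha(\alpha+c+2)=3c_3\ge\frac92c$. This excludes $\alpha=1$ and $\alpha=2$. It also excludes $\alpha=4$, where it gives $3c_3=64$.

So $\alpha=3$ and $8\le c\le10$. From $\beta(\beta+3c-2)=3(c+5)$ we get $\beta<2$, and then \eqref{eq:exact} implies
\[
 2(37-c)(c+2)<(3c+9)(c+6).
\]
For $c=8,9,10$ the left side is $580,616,648$ and the right side is $462,540,624$. This contradiction completes the proof.
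\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:odd}, and part (iii) from Theorem~\ref{thm:diamond}. For (ii), let $\phi$ be a non-bijective endomorphism whose image is not a clique. Then $s=2$ by Proposition~\ref{prop:odd} and Theorem~\ref{thm:five}. So $X$ has no diamond, and $X\cong G$ by Theorem~\ref{thm:diamond}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Antipodal distance-regular graphs of diameter at most two are complete multipartite, so their cores are complete. The same holds for bipartite graphs. Diameters three and four are covered by \cite[Theorem~1]{GKK}, and diameter five by Theorem~\ref{thm:main}(ii). The graph $G$ has core $K_3$ and is not a pseudocore \cite[Section~5.1]{GKK}.
\end{proof}

\section{Examples and further questions}\label{sec:questions}

\subsection{Odd diameter}

Theorem~\ref{thm:main}(i) shows that all non-bipartite antipodal distance-regular double covers of odd diameter $D\ge5$ are cores, as is the case for $D=3$ by~\cite{GRRSV}. This applies, for instance, to the Johnson graphs $J(2D,D)$ and the halved $2D$-cubes with $D$ odd. The exception in (i) cannot be dropped, since $G$ has $r=3$, $a_1=1$ and $a_2=c_2=2$.

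A graph with $a_1\le1$ or $c_2=1$ has no diamond. So a counterexample of odd diameter $D\ge7$ to either question of~\cite{GKK} must also have $a_1\ge2$ and $c_2\ge2$. A negative answer to the next question would show that all non-bipartite antipodal distance-regular graphs of odd diameter at least seven are cores.

\begin{question}
Is there an antipodal distance-regular graph of diameter $2d+1\ge7$ with $r=a_1+2\ge3$ and $a_i=a_1c_i$ for $1\le i\le d$?
\end{question}

\subsection{Even diameter}

Theorem~\ref{thm:convex} and Remark~\ref{rem:integer} also hold in even diameter. There, however, the vectors $\uu_x$ are constant on fibers, and the argument of Proposition~\ref{prop:odd} does not apply. The smallest case of the questions of~\cite{GKK} that remains open is the following.

\begin{question}
Are the non-bipartite antipodal distance-regular graphs of diameter six pseudocores?
\end{question}

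\end{document}
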